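\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\hs{{\mathbb R^{n+1}_+}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\vz{\varphi}
\def\lz{\lambda}
\def\az{\alpha}
\def\ez{\varepsilon}
\def\ls{\lesssim}
\def\cp{{\mathcal P}}
\def\cl{{\mathcal L}}
\def\cf{{\mathcal F}}
\def\cm{{\mathcal M}}
\def\ca{{\mathcal A}}
\def\bmo{{\mathrm{BMO}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Hardy and Campanato Spaces without Positive Lower Type
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30;
Secondary 42B25, 42B35, 46E30, 31B05.
\endgraf {\it Key words and phrases}. Musielak-Orlicz function, Hardy space,
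Campanato space, dual space, Gevrey class, atom, radial maximal function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\vz$ be a Musielak-Orlicz function whose lower type is allowed to
degenerate to zero at infinity, as happens for $\log(1+t)$ and its iterates.
In this article, the dual of the Hardy space $H^\vz$ is identified with a
Campanato space of unbounded order. For $\vz(x,t)=\log(1+t)$, the dual is the
intersection of $\bmo(\rn)$ with the Gevrey class of order $1+1/n$. The limits
of the Fefferman-Stein theory are also determined. A necessary and sufficient
condition on an Orlicz function is given for the radial maximal function of a
harmonic function to control the nontangential one. It holds for every power
of $\log$ and fails for every power of $\log\log$. Within the class of Orlicz
functions covered by the duality theorem, the same condition is equivalent to
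the atomic characterization and, once the lower type is zero, only real
analytic kernels can define the space. As an application, the maximal and
atomic characterizations of $H^p(\rn)$ are shown to be uniform as $p\to0$.
\end{abstract}

\section{Introduction}

For a function $u$ on $\hs:=\rn\times(0,\infty)$, the \emph{nontangential} and
the \emph{radial maximal functions} are
$$u^*_b(x):=\sup_{|y-x|<bt}|u(y,t)|,\qquad u^*:=u^*_1,\qquad
u^+(x):=\sup_{t>0}|u(x,t)|.$$
The Hardy space $H^p(\rn)$, $p\in(0,1]$, consists of the boundary distributions
of the harmonic functions $u$ with $u^*\in L^p(\rn)$. Its real-variable theory
rests on three results. Fefferman and Stein \cite{fs} proved that $u^*$ may be
replaced by $u^+$, and the Poisson kernel by any Schwartz kernel with nonzero
integral. Coifman \cite{co} and Latter \cite{la} obtained the atomic
decomposition. Finally, the dual space is a Campanato space, defined through
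local approximation by polynomials of degree $\lfloor n(1/p-1)\rfloor$; see
\cite{drs,fs,tw}.

This theory was carried over to Orlicz functions by Janson \cite{ja} and to
Musielak-Orlicz functions $\vz(x,t)$ by Ky \cite{ky}. Ky found the dual space
when approximation by constants suffices. Liang and Yang \cite{ly} treated
every finite degree $s$, by means of the space $\cl_{\vz,1,s}(\rn)$ of all $g$
such that
\begin{equation}\label{lycond}
\sup_B\frac1{\|\chi_B\|_{L^\vz(\rn)}}\inf_{p\in\cp_s}\int_B|g(x)-p(x)|\,dx<\infty.
\end{equation}
Here $B$ runs over all balls, $\cp_s$ is the space of polynomials of degree at
most $s$, and $\cp_{-1}:=\{0\}$. These works assume that $\vz$ has
\emph{positive lower type}, namely, $\vz(x,st)\le Cs^p\vz(x,t)$ for some $p>0$
and all $s\in(0,1]$. The later theory for ball quasi-Banach function spaces
\cite{shyy,zhyy} makes a corresponding assumption, in the form of a maximal
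inequality on a power of the space.

On the other hand, there are natural spaces beyond all $p>0$. Yanagihara
\cite{ya} found the dual of the Smirnov class of the disc, which corresponds to
$\log(1+t)$. Nawrocki did the same in the complex ball \cite{n89} and for
dyadic martingales \cite{n97}, where he also obtained atomic decompositions.
Kim \cite{ki} studied holomorphic functions whose maximal function has an
integrable logarithm. Moreover, the inequalities of Burkholder, Gundy and
Silverstein \cite{bgs,bg} for conjugate functions and area integrals need no
lower type. It is therefore natural to ask what becomes of the three results
above, on $\rn$, when the lower type is zero. To answer this, we let the lower
type depend on the height.

By an \emph{Orlicz function} we mean a continuous nondecreasing function $\Phi$
on $[0,\infty)$ which vanishes only at $0$ and tends to infinity.

\begin{defn}\label{d-growth}
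Let $\vz(x,\cdot)$ be an Orlicz function for each $x\in\rn$. We call $\vz$ a
\emph{generalized growth function} if the following hold, with a constant $C$
independent of $x$, $t$ and $s$.

(i) For some $q\in[1,\infty)$, the functions $\vz(\cdot,t)$, $t>0$, are
Muckenhoupt $A_q(\rn)$ weights with uniformly bounded constants.

(ii) $\vz(x,st)\le Cs\vz(x,t)$ for $s\ge1$.

(iii) There is an \emph{order function} $N:(0,\infty)\to[1,\infty)$ such that,
for $s\ge0$, $N(t)\le N(te^s)\le N(t)+s$ and
\begin{equation}\label{order}
\vz(x,te^{-s})\le Ce^{-s/N(t)}\vz(x,t),\qquad \vz(x,te^{N(t)})\le C\vz(x,t).
\end{equation}
We call $\vz$ \emph{strict} if, in addition, there is $K\in\nn$ such that
$\vz(x,te^{KN(t)})\ge2\vz(x,t)$ for all $x$ and $t$.
\end{defn}

\begin{rem}\label{r-ex}
(i) A growth function in the sense of \cite{ky,ly}, continuous in $t$ and of
lower type $p$, is a strict generalized growth function with $N\equiv1/p$.

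(ii) Call an Orlicz function $\Phi$ \emph{logarithmic} if $\Phi(t)\sim t$ on
$[0,1]$ and $\Phi(t^2)\ls\Phi(t)$ on $[1,\infty)$. Every such function, however
slowly it grows, is a generalized growth function with $N(t)=1+\log^+t$. The
function $\log(1+t)$ is strict, and $\log(1+\log(1+t))$ is not.

(iii) Suppose that $h(s):=\log\Phi(e^s)$ is concave and $0<h'\le1$. Then $\Phi$
has the order function $N(t):=\inf_{\tau\le t}[1/h'(\log\tau)+\log(t/\tau)]$.
This covers intermediate growth such as $\exp(\sqrt{\log t})$.

(iv) If $\Phi_1,\dots,\Phi_k$ are generalized growth functions independent of
$x$ with a common order function, and $w_i\in A_\infty(\rn)$, then
$\sum_iw_i(x)\Phi_i(t)$ is a generalized growth function.
\end{rem}

For a function $F$ on $\hs$, let
$$\rho(F):=\int_\rn\vz(x,F^*(x))\,dx.$$
The \emph{Hardy space} $H^\vz$ is the space of all harmonic functions $u$ on
$\hs$ with $\rho(u)<\infty$, and $u_k\to u$ in $H^\vz$ means that
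$\rho(u_k-u)\to0$. The use of harmonic functions instead of distributions is
essential; see Remark \ref{r-dual}(iii).

\begin{defn}\label{d-cam}
For a ball $B=B(c,r)$, $m\in\zz_+$ and $\lz>0$, let
$\omega_B(x):=\min\{1,r/|x-c|\}$,
$$W(B,m,\lz):=\int_\rn\vz\big(x,\lz[\omega_B(x)]^{n+m}\big)\,dx
\quad\text{and}\quad E_m(g,B):=\inf_{p\in\cp_{m-1}}\int_B|g-p|\,dx.$$
The \emph{Campanato space of unbounded order} $\cl_\vz(\rn)$ consists of all
locally integrable $g$ such that, for some $\ez>0$,
$$\|g\|_\ez:=\sup\{\lz E_m(g,B):\ W(B,m,\lz)\le\ez\}<\infty.$$
The supremum is taken over $B$, $m$ and $\lz$ simultaneously.
\end{defn}

The rest of the article is arranged in three sections.

In Section \ref{s2}, we construct a Calder\'on-Zygmund decomposition in which
the pieces at height $t$ have vanishing moments up to an order comparable to
$N(t)$; see Theorem \ref{t-cz}. The usual construction relies on the grand
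maximal function, which is no longer controlled by $u^*$. Instead, we cut $u$
off near the tents over its level sets and restore harmonicity by moving each
resulting point charge to the boundary, keeping its first multipole moments.
Cutting along tents goes back to Calder\'on \cite{ca} and Wilson \cite{wi}, and
matching multipole moments is a familiar device in harmonic approximation. The
point here is that $m$ moments cost only a factor $C^m$, which \eqref{order}
can absorb.

In Section \ref{s3}, we prove that $\cl_\vz(\rn)$ is the dual of $H^\vz$ for
every generalized growth function; see Theorem \ref{t-dual}. For logarithmic
$\Phi$, Theorem \ref{t-gev} identifies it with the space of all smooth
$g\in\bmo(\rn)$ such that, for some constant $C$,
\begin{equation}\label{gev}
\|\partial^\az g\|_\infty\le C^{|\az|}\,\az!\,\big[\Phi(e^{|\az|})\big]^{|\az|/n}
\qquad\text{for all }\az\ne0.
\end{equation}

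In Section \ref{s4}, we show that the other two results have sharp thresholds.
The atomic and the radial characterizations hold for strict $\vz$ and, when
$\vz$ is independent of $x$, each of them forces strictness; see Theorems
\ref{t-atom} and \ref{t-rad}. For the radial maximal function we obtain a
necessary and sufficient condition which does not presuppose an order function.
Theorem \ref{t-ker} shows that the freedom to choose any Schwartz kernel is
lost as soon as the lower type vanishes, although the Gaussian still works for
strict $\vz$. Corollary \ref{c-p} gives the consequences for $H^p(\rn)$.

Note that \eqref{order} implies positive lower type for $t\le1$. We do not
describe the dual space for functions which have no order function.

We end with some notation. We write $A\ls B$ if $A\le CB$, and $A\sim B$ if
$A\ls B\ls A$. Unless indicated otherwise, $C$ depends only on $n$, $q$ and the
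constants in Definition \ref{d-growth}; in particular, it is independent of $m$
and of the size of $N$. We put $\nn:=\{1,2,\dots\}$, $\zz_+:=\nn\cup\{0\}$ and
$\vz(E,t):=\int_E\vz(x,t)\,dx$. The uncentered Hardy-Littlewood maximal
operator is $\cm$, the Poisson kernel is $P_t$, and $Pf(x,t):=P_t*f(x)$.
Functions may be complex-valued.

\section{A Calder\'on-Zygmund Decomposition of Unbounded Order}\label{s2}

Let $\vz$ be a generalized growth function. By standard properties of $A_q$
weights (see \cite{gr}), for $t>0$, $s\ge1$ and $\delta\in(0,1)$,
\begin{equation}\label{aq}
\vz(sB,t)\ls s^{nq}\vz(B,t),\quad
\vz(\{\cm\chi_E\ge\delta\},t)\ls\delta^{-q}\vz(E,t),\quad \vz(\rn,t)=\infty.
\end{equation}
If $|u(y,t)|>\mu$, then $B(y,t)\subset\{u^*>\mu\}$. Thus, for $b\ge1$,
$\{u^*_b>\mu\}\subset\{\cm\chi_{\{u^*>\mu\}}\ge b^{-n}\}$ and
\begin{equation}\label{aper}
\vz(\{u^*_b>\mu\},\mu)\ls b^{nq}\vz(\{u^*>\mu\},\mu).
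\end{equation}
For the same reason, $\vz(B(y,t),|F(y,t)|)\le\rho(F)$. Hence $F$ is finite
everywhere if $\rho(F)<\infty$, and convergence in $H^\vz$ implies pointwise
convergence. Definition \ref{d-growth}(ii) gives
$\vz(x,\sum_it_i)\ls\sum_i\vz(x,t_i)$, and so
\begin{equation}\label{subadd}
\rho\Big(\sum_i|F_i|\Big)\ls\sum_i\rho(F_i).
\end{equation}

Let $\kappa:=nq+1$ and $m(t):=\lceil\kappa N(t)\rceil$. Since
$t\mapsto te^{N(t)}$ is an increasing homeomorphism of $(0,\infty)$, we may
define, for all $j\in\zz$,
$$\mu_0:=1,\qquad \mu_{j+1}=\mu_je^{N_j},\qquad N_j:=N(\mu_j),\qquad m_j:=m(\mu_j).$$
Then $1\le N_j\le N_{j+1}\le2N_j$ and $m_j\le m_{j+1}\le2m_j$.

\begin{lem}\label{l-mod}
{\rm(i)} For each $A\ge0$ there is $C_A$ such that, for all $B$ and $t$,
$$W\big(B,m(t),te^{Am(t)}\big)\le C_A\,\vz(B,t).$$

{\rm(ii)} Let $h\ge0$ be measurable, $I:=\int_\rn\vz(x,h(x))\,dx$ and
$I_j:=\vz(\{h>\mu_j\},\mu_j)$. Then $\sum_je^{-N_j}I_j\ls I$. If $I<\infty$,
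then $I_j\to0$ as $|j|\to\infty$. If $\vz$ is strict, then $\sum_jI_j\sim I$.
\end{lem}

\begin{proof}
(i) Let $m:=m(t)$ and $B':=e^AB$. Iterating the second inequality in
\eqref{order}, we see that the integral over $B'$ is at most $C_A\vz(B',t)$. On
$2^{k+1}B'\setminus2^kB'$ we have $e^{Am}\omega_B^{n+m}\le2^{-km}$. By
\eqref{order} and \eqref{aq}, this annulus contributes
$\ls2^{-k\kappa}2^{knq}\vz(B',t)$. Summing over $k\in\zz_+$ gives (i).

(ii) Fix $J\in\zz$ and $i\in\zz_+$. The indices $j\le J$ with
$2^i\le N_j<2^{i+1}$, if there are any, form an interval with a largest element
$J_i$. For these indices $\mu_j\le\mu_{J_i}e^{-2^i(J_i-j)}$, so that
$\vz(x,\mu_j)\ls e^{-(J_i-j)/2}\vz(x,\mu_J)$. Therefore
$$\sum_{j\le J}e^{-N_j}\vz(x,\mu_j)\ls\sum_{i\ge0}e^{-2^i}\vz(x,\mu_J)\ls\vz(x,\mu_J),$$
which gives the first claim. The second follows from dominated convergence. If
$\vz$ is strict, then $\vz(x,\mu_{j+K})\ge2\vz(x,\mu_j)$. Together with
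$\vz(x,\mu_{j+1})\ls\vz(x,\mu_j)$, this gives
$\sum_{\mu_j<t}\vz(x,\mu_j)\sim\vz(x,t)$ and hence the last claim.
\end{proof}

The next lemma is classical. Part (i) combines the Remez inequality
$\sup_B|p|\le C^m\sup_E|p|$ (see \cite{brg}) with the Markov-Bernstein bound
for the coefficients of a polynomial; the integral version then follows from
Chebyshev's inequality. Part (ii) is the Cauchy estimate.

\begin{lem}\label{l-poly}
There is $C_0\ge2$, depending only on $n$, with the following properties. Let
$d\in\{n,n+1\}$ and $B=B(c,r)\subset\mathbb R^d$.

{\rm(i)} If $p$ is a polynomial of degree less than $m$, $E\subset B$ and
$|E|\ge|B|/2$, then, for all $\az$,
$$\frac{r^{|\az|}}{\az!}|\partial^\az p(c)|\le
C_0^m\min\Big\{\sup_E|p|,\ r^{-d}\int_B|p|\Big\}.$$

{\rm(ii)} If $v$ is harmonic and $|v|\le H$ on $B$, then the homogeneous terms
of its Taylor series at $c$ satisfy $|v_k(z)|\le H(C_0|z-c|/r)^k$, and their
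sum is $v(z)$ when $C_0|z-c|<r$.
\end{lem}

For $p\in\cp_m$, let
\begin{equation}\label{tilde}
\widetilde p(y,s):=\sum_{k\ge0}\frac{(-1)^ks^{2k+1}}{(2k+1)!}\Delta^kp(y).
\end{equation}
This is the unique harmonic polynomial with $\widetilde p(\cdot,0)=0$ and
$\partial_s\widetilde p(\cdot,0)=p$.

Let $G(z,\zeta)$ be the Green function of $-\Delta$ in $\hs$, where $z=(x,t)$
and $\zeta=(y,s)$. Recall that
$$0\le G(z,\zeta)\ls st|z-\zeta|^{-n-1}\quad\text{and}\quad
\partial_sG(z,(y,s))|_{s=0}=P_t(x-y).$$
Fix $z$ and $y$, and let $R:=|z-(y,0)|$. The odd extension of $G(z,\cdot)$ is
harmonic and $\ls R^{1-n}$ in absolute value on the ball of radius $R/2$ about
$(y,0)$. Apply Lemma \ref{l-poly}(ii) to it and to its last partial derivative.
We obtain polynomials $p_k(\xi)$, homogeneous of degree $k$ in $\xi-y$, and a
constant $C_1=C_1(n)\ge1$ such that, whenever $|\xi-y|\le s\le R/(2C_1)$,
\begin{equation}\label{expand}
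\begin{gathered}
P_t(x-\xi)=\sum_{k\ge0}p_k(\xi),\qquad G(z,(y,s))=\sum_{k\ge0}\widetilde p_k(y,s),\\
|p_k(\xi)|+s^{-1}|\widetilde p_k(y,s)|\ls R^{-n}(C_1s/R)^k.
\end{gathered}
\end{equation}

A function $a$ is called a \emph{$(B,m,\lz)$-atom} if it vanishes outside $B$,
$\|a\|_\infty\le\lz$, and $\int ap=0$ for all $p\in\cp_{m-1}$. We call
$W(B,m,\lz)$ its \emph{cost}. By the Hahn-Banach theorem,
\begin{equation}\label{hb}
\lz E_m(g,B)=\sup\Big\{\Big|\int ag\Big|:\ a\text{ is a $(B,m,\lz)$-atom}\Big\}.
\end{equation}

\begin{lem}\label{l-atom}
{\rm(i)} If $a$ is a $(B,m,\lz)$-atom, then $(Pa)^*\ls\lz\,\omega_{4C_1B}^{n+m}$
and $\rho(Pa)\ls W(B,m,\lz)$.

{\rm(ii)} Let $v$ be harmonic on $\hs$ and $|v|\le\lz$. Suppose that
$v(x,t)\to0$ as $t\to0$ for $x\notin B$, and that $v^*(x)=O(|x|^{-n-m})$ at
infinity. Then $v=Pa$ for a $(B,m,\lz)$-atom $a$.
\end{lem}

\begin{proof}
(i) Let $B=B(c,r)$. We always have $|Pa|\le\lz$. If $|x-c|\ge4C_1r$ and $z$
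lies in the cone with vertex $x$, then $R:=|z-(c,0)|\ge|x-c|/2$. The terms with
$k<m$ in \eqref{expand} are annihilated by $a$, so
$|Pa(z)|\ls\lz(C_1r/R)^{n+m}$. This is the first estimate. It gives
$$\rho(Pa)\ls\sum_{k\ge0}\vz\big(2^{k+3}C_1B,\lz2^{-k(n+m)}\big).$$
By \eqref{aq}, the ball in the $k$th term may be replaced by
$2^kB\setminus2^{k-1}B$ if $k\ge1$, and by $B$ if $k=0$. The resulting sum is
at most $W(B,m,\lz)$.

(ii) By Fatou's theorem, $v=Pa$, where $|a|\le\lz\chi_B$ almost everywhere.
Suppose that the least order $k$ of a nonzero moment of $a$ is less than $m$.
By Taylor's formula, $t^{n+k}v(tx,t)\to Q(\partial)P_1(x)$ as $t\to\infty$,
where $Q$ is a nonzero polynomial. The limit is not identically zero, as its
Fourier transform shows. This contradicts the decay of $v^*$.
\end{proof}

We now move point charges to the boundary. Let $m\in\nn$. By \eqref{tilde} and
Lemma \ref{l-poly}(i), $|\widetilde p(0,1)|\le C^m\int_{B(0,1)}|p|$ for
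$p\in\cp_{m-1}$. The Hahn-Banach theorem gives a function $K_m$ with
$|K_m|\le C^m\chi_{B(0,1)}$ and $\int K_mp=\widetilde p(0,1)$ for these $p$.
For $\zeta=(y,s)\in\hs$, let
$$K_{m,\zeta}(\xi):=s^{1-n}K_m\Big(\frac{\xi-y}s\Big),\qquad
D_m(z,\zeta):=PK_{m,\zeta}(z)-G(z,\zeta).$$
Then $\int K_{m,\zeta}\,p=\widetilde p(\zeta)$ for $p\in\cp_{m-1}$. Hence the
terms with $k<m$ in \eqref{expand} cancel, and
\begin{equation}\label{far}
|D_m(z,\zeta)|\le C^m\frac{s^{m+1}}{|z-(y,0)|^{n+m}}\qquad
\text{if }|z-(y,0)|\ge2C_1s.
\end{equation}
For a function $\nu$ on $\hs$, put
$$T_m\nu(z):=\int_\hs D_m(z,\zeta)\nu(\zeta)\,d\zeta,\qquad
\ca\nu(x):=\int_{|x-y|<s}s^{1-n}|\nu(y,s)|\,dy\,ds.$$

\begin{lem}\label{l-sweep}
Let $B=B(c,r)$, and let $\nu\in C^\infty(\hs)$ vanish outside $B\times(0,r)$.
Assume that $s^2|\nu(y,s)|\le H$ and $\ca\nu\le H$ everywhere. Then
$$\Big(\int_\hs|D_m(\cdot,\zeta)\nu(\zeta)|\,d\zeta\Big)^*\le C^mH\omega_B^{n+m}.$$
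Moreover, $\Delta T_m\nu=\nu$, and $T_m\nu(x,t)\to0$ as $t\to0$ for $x\notin3B$.
\end{lem}

\begin{proof}
If $|z-\zeta|\ge s/2$, then
$$G(z,\zeta)\ls\frac{st}{(s+|z-(y,0)|)^{n+1}}\ls P[s^{1-n}\chi_{B(y,s)}](z).$$
Also $\int_{|z-\zeta|<s/2}G(z,\zeta)s^{-2}\,d\zeta$ is finite and, by scaling,
independent of $z$. Consequently,
$$\int_\hs|D_m(z,\zeta)\nu(\zeta)|\,d\zeta\le C^mP[\ca\nu](z)+CH\le C^mH.$$
Since $\ca\nu$ vanishes outside $2B$, we have $\int s|\nu|\sim\int\ca\nu\ls Hr^n$.
If $|x-c|\ge8C_1r$ and $z$ lies in the cone with vertex $x$, then
$|z-(y,0)|\ge|x-c|/4$ for $y\in B$. So \eqref{far} bounds the same integral by
$C^mH(r/|x-c|)^{n+m}$. This proves the first assertion.

Finally, $T_m\nu$ is the Poisson integral of the bounded function
$\int K_{m,\zeta}\,\nu(\zeta)\,d\zeta$, which vanishes outside $2B$, minus the
Green potential of $\nu$. The latter is $O(t)$ for $x\notin3B$. The remaining
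assertions follow.
\end{proof}

We can now state the decomposition.

\begin{thm}\label{t-cz}
There are constants $A,b\ge1$, depending only on $n$, with the following
property. Let $u\in H^\vz$ and $\Omega_j:=\{u_b^*>\mu_j\}$. For each $j\in\zz$
there are countably many $(B_{j,i},m_j,\mu_je^{Am_j})$-atoms $a_{j,i}$ such that
\begin{equation}\label{pack}
\sum_i\chi_{B_{j,i}}\ls\chi_{\Omega_j},\qquad
\sum_i\vz(B_{j,i},\mu_j)\ls\vz(\{u^*>\mu_j\},\mu_j).
\end{equation}
Each series $U_j:=\sum_iPa_{j,i}$ converges in $H^\vz$, and
$\sum_{|j|\le J}U_j\to u$ in $H^\vz$ as $J\to\infty$.
\end{thm}

\begin{proof}
Let $I_j:=\vz(\{u^*>\mu_j\},\mu_j)$; the constant $b$ is fixed below. By
\eqref{aper}, $\vz(\Omega_j,\mu_j)\ls I_j<\infty$. Hence $\Omega_j$ is a proper
open subset of $\rn$. Let $d_j(y):=\operatorname{dist}(y,\rn\setminus\Omega_j)$,
so that $d_{j+1}\le d_j$.

We use the Whitney decomposition and the regularized distance
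\cite[Chapter VI]{st}. They give a locally finite cover of $\Omega_j$ by balls
$Q_{j,i}$ of radius $r_{j,i}$, with $d_j\sim r_{j,i}$ on $Q_{j,i}$, such that
the balls $B_{j,i}:=3Q_{j,i}$ lie in $\Omega_j$ and have bounded overlap. This
proves \eqref{pack}. They also give a partition of unity
$\theta_{j,i}\in C_c^\infty(Q_{j,i})$ on $\Omega_j$ and a function
$\delta_j\in C^\infty(\Omega_j)$ with
$$|\nabla^k\theta_{j,i}|\ls r_{j,i}^{-k},\qquad
|\nabla^k\delta_j|\ls d_j^{1-k}\quad(k\le2),\qquad cd_j\le\delta_j\le c'd_j.$$
Here $c,c'>0$ depend only on $n$, and we take $c'\le1/8$ so small that
$2c'd_j<r_{j,i}$ on $Q_{j,i}$.

Fix a smooth $\eta:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$. Define $\beta_j(y,s):=\eta(s/\delta_j(y))$ for $y\in\Omega_j$, and
$\beta_j(y,s):=1$ otherwise. Then $\beta_j\in C^\infty(\hs)$, and
$|\nabla^k\beta_j|\ls s^{-k}\chi_{S_j}$ for $k=1,2$, where
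$$S_j:=\{(y,s):\ y\in\Omega_j,\ \delta_j(y)\le s\le2\delta_j(y)\}.$$
If $(y,s)\in S_j$ and $|x-y|<s$, then $s\sim d_j(x)$. Therefore
\begin{equation}\label{layer}
\ca(s^{-2}\chi_{S_j})\ls1.
\end{equation}

Take $b:=1+2/c$. If $s\ge cd_j(y)$, then the ball of radius $s/2$ about $(y,s)$
lies in a cone of aperture $b$ with vertex outside $\Omega_j$. At such points,
$|u|\le\mu_j$ and $s|\nabla u|\ls\mu_j$. Hence
$\nu_j:=\Delta(\beta_ju)$ and $w_j:=(\beta_{j+1}-\beta_j)u$ satisfy
$$|\nu_j|\ls\mu_js^{-2}\chi_{S_j},\qquad |w_j|+s|\nabla w_j|\ls\mu_{j+1},\qquad
\Delta w_j=\nu_{j+1}-\nu_j.$$
The functions $w_j$, $\nu_j$ and $\nu_{j+1}$ vanish for $s>2c'd_j(y)$. So their
products with $\theta_{j,i}(y)$ are supported in $Q_{j,i}\times(0,r_{j,i})$,
and on this set
$$|\Delta(\theta_{j,i}w_j)|\ls
\mu_{j+1}\big[s^{-2}\chi_{S_j\cup S_{j+1}}+(r_{j,i}s)^{-1}\big].$$
By this and \eqref{layer}, Lemma \ref{l-sweep} applies to
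$\Delta(\theta_{j,i}w_j)$, $\theta_{j,i}\nu_j$ and $\theta_{j,i}\nu_{j+1}$,
with the ball $Q_{j,i}$ and $H\ls\mu_{j+1}$.

Now define
$$v_{j,i}:=\theta_{j,i}w_j
-T_{m_j}\big[\Delta(\theta_{j,i}w_j)-\theta_{j,i}\nu_{j+1}\big]
-T_{m_{j+1}}\big[\theta_{j,i}\nu_{j+1}\big].$$
By Lemma \ref{l-sweep}, $v_{j,i}$ is harmonic and has vertical limit zero
outside $B_{j,i}$. Since $m_j\le m_{j+1}\le2m_j$ and $\mu_{j+1}\le\mu_je^{m_j}$,
the same lemma gives
\begin{equation}\label{maj}
v_{j,i}^*\le\mu_je^{Am_j}\omega_{Q_{j,i}}^{n+m_j}
\end{equation}
with $A=A(n)$. By Lemma \ref{l-atom}(ii), $v_{j,i}=Pa_{j,i}$ for an atom of the
required kind.

The bound \eqref{maj} remains valid when absolute values are placed inside all
the integrals, and it also holds in this form for
$T_{m_j}[\theta_{j,i}\nu_j]$. By \eqref{subadd}, Lemma \ref{l-mod}(i) and
\eqref{pack}, the sum $F$ over $i$ of these absolute integrals satisfies
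$\rho(F)\ls I_j$. In particular, $F$ is finite everywhere, so we may sum over
$i$ under the integral sign. The same estimates show that the series $U_j$
converges in $H^\vz$. We obtain
$$U_j=u_{j+1}-u_j,\quad\text{where}\quad u_j:=\beta_ju-T_{m_j}\nu_j
\quad\text{and}\quad\rho(T_{m_j}\nu_j)\ls I_j.$$

By Lemma \ref{l-mod}(ii), $I_j\to0$ as $|j|\to\infty$. In particular, the sets
$\Omega_j$ decrease to a null set as $j\to\infty$. Moreover,
$$(\beta_ju)^*\le\min\{u^*,\mu_j\}\quad\text{and}\quad
((1-\beta_j)u)^*\le u^*\chi_{\Omega_j}.$$
Dominated convergence gives $\rho(u_j)\to0$ as $j\to-\infty$ and
$\rho(u-u_j)\to0$ as $j\to\infty$. This completes the proof of Theorem
\ref{t-cz}.
\end{proof}

\section{Dual Spaces of $H^\vz$}\label{s3}

In this section, we identify the dual of $H^\vz$ and then compute it for
logarithmic functions.

Whether $W(B,m,\lz)$ is finite does not depend on $B$ or $\lz$. Let $m_\vz$ be
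the least $m\in\zz_+$ for which it is finite. By Lemma \ref{l-mod}(i),
$m_\vz\le m_j$ for all $j$. Let $\cf$ be the space of all bounded, compactly
supported functions orthogonal to $\cp_{m_\vz-1}$. By Lemma \ref{l-atom} and
Theorem \ref{t-cz}, $P\cf$ is a dense subspace of $H^\vz$.

\begin{thm}\label{t-dual}
Let $\vz$ be a generalized growth function. Then
$(H^\vz)^*=\cl_\vz(\rn)/\cp_{m_\vz-1}$. More precisely:

{\rm(i)} For each $g\in\cl_\vz(\rn)$, the functional $Pf\mapsto\int_\rn fg$,
$f\in\cf$, has a unique continuous extension $L_g$ to $H^\vz$. There is $c>0$,
independent of $g$ and $\ez$, such that
$$|L_g(u)|\ls\ez^{-1}\|g\|_\ez\,\rho(u)\qquad\text{whenever }\rho(u)\le c\ez.$$

{\rm(ii)} Every continuous linear functional $L$ on $H^\vz$ equals $L_g$ for
some $g\in\cl_\vz(\rn)$, unique modulo $\cp_{m_\vz-1}$, and
$\|g\|_{c\ez}\le\sup_{\rho(u)\le\ez}|L(u)|$.
\end{thm}

\begin{proof}
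(i) Let $\|g\|_\ez<\infty$. By Definition \ref{d-growth}(ii),
$W(B,m,s\lz)\le CsW(B,m,\lz)$ for $s\ge1$. Taking $s:=\ez/[CW(B,m,\lz)]$, we get
\begin{equation}\label{lin}
\lz E_m(g,B)\le C\ez^{-1}\|g\|_\ez W(B,m,\lz)\qquad\text{if }W(B,m,\lz)\le\ez/C.
\end{equation}

Let $f\in\cf$, and suppose that $u:=Pf$ satisfies $\rho(u)\le c\ez$. Apply
Theorem \ref{t-cz} to $u$. By Lemma \ref{l-mod}(i) and \eqref{pack},
$$W\big(B_{j,i},m_j,\mu_je^{(A+1)m_j}\big)\ls\vz(B_{j,i},\mu_j)\ls\rho(u).$$
If $c$ is small, we may thus use \eqref{lin} with $\lz=\mu_je^{(A+1)m_j}$. This
exceeds the height of $a_{j,i}$ by the factor $e^{m_j}\ge e^{N_j}$. Hence, by
Lemma \ref{l-mod}(ii),
\begin{equation}\label{sum}
\sum_{j,i}\Big|\int a_{j,i}\,g\Big|\ls\frac{\|g\|_\ez}\ez
\sum_je^{-N_j}\sum_i\vz(B_{j,i},\mu_j)\ls\frac{\|g\|_\ez}\ez\rho(u).
\end{equation}

We claim that $\int fg=\sum_{j,i}\int a_{j,i}\,g$. There is $\Lambda\ge1$ with
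$u^*\le\Lambda\omega_{B(0,1)}^{n+m_\vz}$. So $\Omega_j$ is empty for large $j$.
For $J\le0$, define $R_J$ by $\mu_JR_J^{n+m_\vz}=\Lambda$. Then
$\{u^*>\mu_J\}\subset B(0,R_J)$, and hence $\Omega_J\subset B(0,bR_J)$. By
\eqref{pack}, the function $\sum_{j\ge J}\sum_i|a_{j,i}|$ is bounded and
vanishes outside this ball. It therefore suffices to show that
$\int f_Jg\to0$ as $J\to-\infty$, where
$$f_J:=f-\sum_{j\ge J}\sum_ia_{j,i}.$$
We have $Pf_J=\sum_{j<J}U_j$ pointwise. Also $|U_j|\ls\mu_je^{Am(1)}$ for
$j\le0$, and $\mu_{j+1}\ge e\mu_j$. Thus $\|f_J\|_\infty\le C'\mu_J$, with $C'$
independent of $J$. For $-J$ large, $f_J$ is therefore a
$(B(0,bR_J),m_\vz,C'\mu_J)$-atom. Its cost is
$$\int_\rn\vz\Big(x,\,C'\min\big\{\mu_J,\Lambda(b/|x|)^{n+m_\vz}\big\}\Big)\,dx,$$
which tends to zero by dominated convergence. Now \eqref{lin} proves the claim.
Part (i) follows from \eqref{sum}, \eqref{subadd} and the density of $P\cf$,
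after decreasing $c$.

(ii) Fix a ball $B$, and let $\pi_B$ be the orthogonal projection of $L^2(B)$
onto $\cp_{m_\vz-1}$. For $h\in L^\infty(B)$, put
$$L_B(h):=L\big(P[(h-\pi_Bh)\chi_B]\big).$$
Suppose that $h_k\to0$ boundedly and almost everywhere. Then the functions
$f_k:=(h_k-\pi_Bh_k)\chi_B$ are uniformly bounded and tend to $0$ in $L^2(\rn)$.
So $(Pf_k)^*\ls\cm f_k\to0$ in measure. By Lemma \ref{l-atom}(i), $(Pf_k)^*$ is
dominated by a fixed multiple of $\omega_B^{n+m_\vz}$. Hence $\rho(Pf_k)\to0$
and $L_B(h_k)\to0$. The Radon-Nikodym theorem now gives $g_B\in L^1(B)$ with
$L_B(h)=\int hg_B$.

In particular, $L(Pf)=\int fg_B$ for all $f\in\cf$ supported in $B$. This
property determines $g_B$ modulo $\cp_{m_\vz-1}$. Adjusting the functions
$g_{B(0,k)}$, $k\in\nn$, successively by such polynomials, we obtain a locally
integrable $g$ with $L(Pf)=\int fg$ for all $f\in\cf$. It is unique modulo
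$\cp_{m_\vz-1}$.

If $W(B,m,\lz)\le c\ez$, then every $(B,m,\lz)$-atom $a$ belongs to $\cf$ and,
by Lemma \ref{l-atom}(i), satisfies $\rho(Pa)\le\ez$. So \eqref{hb} gives the
stated bound, which is finite for small $\ez$. This completes the proof of
Theorem \ref{t-dual}.
\end{proof}

\begin{thm}\label{t-gev}
Let $\Phi$ be a logarithmic Orlicz function. Then $m_\Phi=1$, and
$\cl_\Phi(\rn)$ consists exactly of the functions $g\in\bmo(\rn)$ which, after
a change on a null set, are smooth and satisfy \eqref{gev} for some $C$.
\end{thm}

\begin{proof}
Since $\Phi(t)\sim t$ near zero, $m_\Phi=1$. In this proof constants may depend
on $g$ and $\Phi$. Put $\gamma_k:=\Phi(e^k)$ for $k\in\nn$. As
$\gamma_{2k}\ls\gamma_k$, there is $d>0$ with
\begin{equation}\label{gam}
\gamma_l\ls(1+l/k)^d\gamma_k\qquad\text{for all }k,l\in\nn.
\end{equation}

Suppose first that $g\in\bmo(\rn)$ satisfies \eqref{gev}. Let $B=B(c,r)$ and
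$W(B,m,\lz)\le\ez$, where $\ez$ is small. Then $m\ge1$. If $\lz\le e$, then
$\lz E_m(g,B)\ls\lz|B|\ls\ez$. If $\lz>e$, put
$$k:=\min\{m,\lfloor\log\lz\rfloor\},\qquad R:=r(\lz e^{-k})^{1/(n+m)}\ge r.$$
Taylor's formula gives $E_m(g,B)\ls r^n(C'r\gamma_k^{1/n})^k$ for some constant
$C'$. Since $\lz\omega_B^{n+m}\ge e^k$ on $B(c,R)$, we have
$\gamma_kR^n\ls\ez$. For $\ez$ small, it follows that $R\le1$ and
$C'R\gamma_k^{1/n}\le1/e$. If $k=m$, then
$$\lz E_m(g,B)\ls e^mR^n\big(C'R\gamma_m^{1/n}\big)^m\le1.$$
If $k<m$, then $\lz\le e^{k+1}$ and $E_m(g,B)\ls e^{-k}$. Thus $\|g\|_\ez<\infty$.

Conversely, let $\|g\|_\ez<\infty$. Since $\Phi(t)\ls t$, we have
$W(B,1,\lz)\ls\lz|B|$, and so $g\in\bmo(\rn)$. Choose $A$ with $e^A=eC_0^2$.
Splitting the integral at $e^AB$ shows that $W(B,m,e^{Am})\ls\gamma_m|B|$ for
all $m\in\nn$. Hence, with $r_m:=\delta\gamma_m^{-1/n}\le1$ and $\delta$ small,
\begin{equation}\label{em}
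E_m(g,B(x,r_m))\ls e^{-Am}\qquad\text{for all }x\in\rn\text{ and }m\in\nn.
\end{equation}
By \eqref{hb}, the functions $g_\tau:=e^{\tau\Delta}g$, $\tau>0$, satisfy
\eqref{em} with the same constant. By the Arzel\`a-Ascoli theorem, it suffices
to prove \eqref{gev} for $g_\tau$ uniformly in $\tau$.

Fix $x$. Let $p_i\in\cp_{2^i-1}$, $i\in\zz_+$, be a best approximation to
$g_\tau$ in $L^1(B(x,r_{2^i}))$. Since $g\in\bmo(\rn)$, we have
$\|\partial^\az g_\tau\|_\infty\le C_\tau^{|\az|}\sqrt{\az!}$ for $\az\ne0$. So
the Taylor polynomial of $g_\tau$ at $x$ of degree $m-1$ has error at most
$(C'_\tau r)^m/\sqrt{m!}$ on $B(x,r)$. Comparing it with $p_i$ by Lemma
\ref{l-poly}(i), we find that $\partial^\az p_i(x)\to\partial^\az g_\tau(x)$.

Let $k:=|\az|\ge1$. The polynomial $p_0$ is constant, and the balls
$B(x,r_{2^i})$ decrease. Applying Lemma \ref{l-poly}(i) and \eqref{em} to
$p_{i+1}-p_i$, and then \eqref{gam}, we obtain
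\begin{align*}
\frac{|\partial^\az g_\tau(x)|}{\az!}
&\ls\sum_{i\ge0}C_0^{2^{i+1}}e^{-A2^i}r_{2^{i+1}}^{-n-k}
\le C^k\gamma_k^{1+k/n}\sum_{i\ge0}e^{-2^i}\Big(1+\frac{2^i}k\Big)^{2dk}.
\end{align*}
Since $(1+s)^{2d}\le Ce^{s/2}$ for $s\ge0$, the last sum is at most $C^k$.
Also $\gamma_k\le C^k$. This gives \eqref{gev} and completes the proof of
Theorem \ref{t-gev}.
\end{proof}

\begin{rem}\label{r-dual}
(i) When $N$ is constant, Theorem \ref{t-cz} uses a single order $m$, for which
$W(B,m,\lz)\sim\vz(B,\lz)$. The part of Definition \ref{d-cam} with this $m$ is
\eqref{lycond} with $s=m-1$. In this case the duality is due to Ky \cite{ky}
and to Liang and Yang \cite[Theorem 3.5]{ly}.

(ii) When $\Phi(t)=\log(1+t)$, condition \eqref{gev} becomes the Gevrey
condition $\|\partial^\az g\|_\infty\le C^{|\az|}(\az!)^{1+1/n}$. For $n=1$ the
order is $2$. This agrees with the theorem of Yanagihara \cite{ya} for the
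Smirnov class, whose functionals have Taylor coefficients $O(e^{-c\sqrt k})$.

(iii) When $\Phi(t)=\log(1+\log(1+t))$, the class \eqref{gev} is quasianalytic
by the Denjoy-Carleman theorem. So no nonzero compactly supported function acts
continuously on $H^\Phi$, although point evaluations on $\hs$ do. For every
logarithmic $\Phi$, some Schwartz functions fail \eqref{gev}, and hence
$Pf\mapsto f$ has no continuous extension from $H^\Phi$ to $\mathcal S'(\rn)$.
\end{rem}

\section{Atomic and Maximal Function Characterizations}\label{s4}

In this section, we determine how far the atomic and the maximal function
characterizations extend. For $u\in H^\vz$, let
$$\rho_{\rm at}(u):=\inf\sum_lW(B_l,k_l,\lz_l),$$
where the infimum is taken over all representations $u=\sum_lPa_l$ in $H^\vz$
with $(B_l,k_l,\lz_l)$-atoms $a_l$.

\begin{thm}\label{t-atom}
Let $\vz$ be a generalized growth function. If $\vz$ is strict, then
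$\rho\sim\rho_{\rm at}$ on $H^\vz$. Conversely, if $\vz(x,t)=\Phi(t)$ and
$\rho_{\rm at}\le C\rho$ on $H^\Phi$ for some $C$, then $\Phi$ is strict.
\end{thm}

\begin{proof}
The bound $\rho\ls\rho_{\rm at}$ follows from \eqref{subadd} and Lemma
\ref{l-atom}(i). For strict $\vz$, the reverse bound follows from Theorem
\ref{t-cz} and Lemma \ref{l-mod}.

Suppose that $\Phi$ is not strict but $\rho_{\rm at}\le C\rho$. Fix a large
$I\in\nn$. For any $K$ there is $t_0$ with $\Phi(t_0e^{KN(t_0)})<2\Phi(t_0)$.
Replacing $\Phi$ by $\Phi(t_0\,\cdot)/\Phi(t_0)$ and $N$ by $N(t_0\,\cdot)$
changes none of the constants. So we may assume that $t_0=\Phi(t_0)=1$.

Write $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\,dx$. For $k\in\nn$, take the
$k$th difference of $k^n\chi_{B(0,1/(2k))}$ with step $e_1/(2k)$. It is a
$(B(0,1),k,2^kk^n)$-atom, and its Fourier transform at $ke_1$ has modulus at
least $c^k$, where $c=c(n)>0$. Put $k_i:=2^im(1)$ for $1\le i\le I$. We thus
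have $(B(0,1),k_i,e^{A'k_i})$-atoms $b_i$, with $A'=A'(n)\ge1$, such that
$|\widehat{b_i}(k_ie_1)|\ge e^{k_i}$. Averaging over signs, we find
$f=\sum_i\pm b_i$ such that
\begin{equation}\label{big}
|\widehat f(k_ie_1)|\ge e^{k_i}\qquad\text{for at least $I/2$ indices }i.
\end{equation}
Let $B':=B(0,8C_1e^{A'})$. By Lemma \ref{l-atom}(i), $(Pf)^*\ls e^{A'k_I}$ on
$B'$, and $(Pf)^*\ls\omega_{B'}^{n+m(1)}$ outside $B'$. If
$K\ge A'2^I(\kappa+1)$, then $\Phi(e^{A'k_I})\le2$, and Lemma \ref{l-mod}(i)
gives $\rho(Pf)\ls1$. By assumption, $Pf=\sum_lPa_l$ with atoms of total cost
at most $\Lambda$, where $\Lambda$ is independent of $I$.

Consider any $(B(c,r),m,\lz)$-atom $a$ of finite cost $W$. Since $t\ls\Phi(t)$
on $[0,1]$, we have $m\ge1$. Put $R:=r\lz^{1/(n+m)}$ if $\lz>1$, and $R:=0$
otherwise. Then
\begin{equation}\label{four}
R^n\ls W,\qquad|\widehat a(\xi)|\ls W\max\Big\{1,\Big(\frac{e|\xi|R}m\Big)^m\Big\}
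\le We^{|\xi|R}.
\end{equation}
Indeed, if $\lz\le1$, then $|\widehat a|\ls\lz r^n\ls W$. If $\lz>1$, then
$\lz\omega_{B(c,r)}^{n+m}\ge1$ on $B(c,R)$, and Taylor's formula gives
$|\widehat a(\xi)|\ls\lz r^n(|\xi|r)^m/m!$.

By \eqref{four} and \eqref{hb}, $e^{-ix\cdot\xi}$ belongs to $\cl_\Phi(\rn)$.
So Theorem \ref{t-dual} gives $\widehat f(\xi)=\sum_l\widehat{a_l}(\xi)$.
Consequently, for each $i\ge i_0(\Lambda)$ as in \eqref{big}, some atom $a_l$
has parameters satisfying
$$(ek_iR/m)^m\ge e^{k_i/2}.$$
This forces $R\ge1/2$, and by \eqref{four} there are $\ls\Lambda$ such atoms.
It also forces $\sigma\log(eR/\sigma)\ge1/2$ for $\sigma:=m/k_i$. Since
$R^n\ls\Lambda$, the number $\sigma$ lies in a compact subset of $(0,\infty)$
which is independent of $I$. So each atom serves only a bounded number of
indices $i$. For large $I$ this contradicts \eqref{big}, which completes the
proof of Theorem \ref{t-atom}.
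\end{proof}

We turn to the radial maximal function. The next lemma combines propagation of
smallness from measurable sets (compare \cite{ve}) with the chain argument that
Domar \cite{do} used for Levinson's $\log\log$ theorem.

\begin{lem}\label{l-domar}
Let $\vz(x,\cdot)$ be Orlicz functions satisfying Definition
\ref{d-growth}{\rm(i)}. Suppose that there are positive numbers $\mu_j$,
$j\in\zz$, and $K,L\in\nn$ such that, with $N_j:=\log(\mu_{j+1}/\mu_j)$,
$$1\le N_j\le LN_{j-1},\qquad\vz(x,\mu_{j+1})\le L\vz(x,\mu_j),\qquad
\vz(x,\mu_{j+K})\ge2\vz(x,\mu_j).$$
Then every harmonic function $u$ on $\hs$ satisfies
\begin{equation}\label{rad}
\int_\rn\vz(x,u^*(x))\,dx\le C\int_\rn\vz(x,u^+(x))\,dx,
\end{equation}
where $C$ depends only on $n$, $K$, $L$, $q$ and the $A_q$ constant.
\end{lem}

\begin{proof}
Let $A:=C_0^{4(L+1)}$ and $k:=\lceil2\log(3C_0^2)\rceil$. We first prove the
following claim. Suppose that the ball $B(z,Ar)$ lies in $\hs$, that
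$|u|\le\mu_{j+k+1}$ on it, and that $|u|\le\mu_j$ on at least half of $B(z,r)$.
Then $|u(z)|\le\mu_{j+k}$.

By Lemma \ref{l-poly}(ii), the Taylor polynomial of $u$ at $z$ of degree $m-1$
differs from $u$ on $B(z,r)$ by at most $2\mu_{j+k+1}(C_0/A)^m$. So Lemma
\ref{l-poly}(i) gives
$$|u(z)|\le C_0^{2m}\big(\mu_j+2\mu_{j+k+1}A^{-m}\big).$$
Put $\sigma:=\log(\mu_{j+k}/\mu_j)\ge k$. Then $\mu_{j+k+1}\le\mu_je^{(L+1)\sigma}$.
With $m:=\lceil\sigma/(4\log C_0)\rceil$, we obtain
$|u(z)|\le3C_0^2e^{\sigma/2}\mu_j\le e^\sigma\mu_j$. This is the claim.

Let $V_j:=\{u^+>\mu_j\}$. We next show that, for a small $c=c(n,L)>0$,
\begin{equation}\label{incl}
\{u^*>\mu_{j+k}\}\subset\bigcup_{i\ge0}\big\{\cm\chi_{V_{j+i}}\ge c(i+1)^{-2n}\big\}.
\end{equation}
Suppose that $x$ belongs to the left side but not to the right side. Choose
$z_0=(y,t)$ with $|x-y|<t$ and $|u(z_0)|>\mu_{j+k}$. Put $r_i:=t/[4A(i+1)^2]$,
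so that $\sum_iAr_i<t/2$. Assume that we have found $z_i$ with
$$|z_i-z_0|\le\sum_{l<i}Ar_l\quad\text{and}\quad|u(z_i)|>\mu_{j+i+k}.$$
The part of $B(z_i,r_i)$ on which $|u|>\mu_{j+i}$ has measure at most
$$2r_i|V_{j+i}\cap B(x,2t)|\le2r_i\,c(i+1)^{-2n}|B(x,2t)|\le\tfrac12|B(z_i,r_i)|.$$
By the claim, with $j+i$ in place of $j$, there is $z_{i+1}\in B(z_i,Ar_i)$ with
$|u(z_{i+1})|>\mu_{j+i+k+1}$. Continuing, we see that $u$ is unbounded on
$B(z_0,t/2)$, which is impossible. This proves \eqref{incl}.

Finally, \eqref{incl}, \eqref{aq} and the hypotheses give
\begin{align*}
\int_\rn\vz(x,u^*)\,dx&\ls\sum_j\vz(\{u^*>\mu_{j+k}\},\mu_j)
\ls\sum_j\sum_{i\ge0}(i+1)^{2nq}\vz(V_{j+i},\mu_j)\\
&\ls\sum_{i\ge0}(i+1)^{2nq}2^{-i/K}\sum_j\vz(V_j,\mu_j)
\ls\int_\rn\vz(x,u^+)\,dx.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{t-rad}
{\rm(i)} Let $\Phi$ be an Orlicz function with $\Phi(2t)\le C\Phi(t)$ for all
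$t$, and with $\Phi(t)=O(t^p)$ as $t\to0$ for some $p>0$. Then \eqref{rad}
holds for $\vz=\Phi$ and all harmonic $u$ if and only if there are $D,K>1$ such
that, for all $t>0$ and $s>1$,
\begin{equation}\label{R}
\Phi(t)\ge D\,\Phi(t/s)\quad\Longrightarrow\quad\Phi(ts^K)\ge2\,\Phi(t).
\end{equation}

{\rm(ii)} Every strict generalized growth function satisfies \eqref{rad}. A
generalized growth function which is independent of $x$ satisfies \eqref{rad}
only if it is strict.
\end{thm}

\begin{proof}
(i) Assume \eqref{R}. Enlarging $D$, we may suppose that $\Phi(et)<D\Phi(t)$ for
all $t>0$. Choose $\mu_j$ with $\Phi(\mu_j)=D^j$. Then
$N_j:=\log(\mu_{j+1}/\mu_j)\ge1$. Let $t_0:=\mu_j$ and
$t_{l+1}:=t_l(t_l/\mu_{j-1})^K$. By \eqref{R}, $\Phi(t_l)\ge2^l\Phi(\mu_j)$,
while $\log(t_l/\mu_{j-1})=(K+1)^lN_{j-1}$. If $2^l>D$, then $t_l>\mu_{j+1}$,
and so $N_j\le(K+1)^lN_{j-1}$. Lemma \ref{l-domar} now gives \eqref{rad}.

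Assume that \eqref{R} fails for all $D$ and $K$. In the rest of this part,
implicit constants depend only on $n$ and the doubling constant of $\Phi$. Fix
$\delta\in(0,1/2)$. By Runge's theorem, there is a complex polynomial $h$ with
$$h(0)=0,\qquad|h(1/2)|\ge1,\qquad
|h(re^{i\theta})|\le1/e\quad\text{for }r\le1,\ \delta\le|\theta|\le\pi.$$
Choose $K>1$ with $|h|\le e^{K/2}$ on the unit disc, and $D>1/\delta$ with
$\Phi(et)<D\Phi(t)$ for all $t>0$. There are $\lz>0$ and $s>1$ such that
$$\Phi(\lz/s)\le\Phi(\lz)/D\quad\text{and}\quad\Phi(\lz s^K)<2\Phi(\lz).$$
Necessarily $s>e$. Let $m:=\lceil\log s\rceil\le2\log s$, and consider the
harmonic function
$$U(x,t):=\lz\,[h(e^{ix_1-t})]^m.$$
Then $U^+\le\lz s^K$ everywhere, and $U^+(x)\le\lz/s$ if
$\operatorname{dist}(x_1,2\pi\zz)\ge\delta$. On the other hand,
$|U(x,\log2)|\ge\lz$ if $x_1\in2\pi\zz$.

It remains to localize $U$. Functions with compactly supported Fourier
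transform are dense in $\mathcal S(\rn)$, and $\Phi(t)=O(t^p)$ near zero. So
there is such a function $\phi$ with $|\phi|\le1$, $|\phi|\ge1/2$ on $B(0,1)$,
and
$$\int_{|x|>2}\Phi(\lz s^K|\phi(x)|)\,dx\le\delta\Phi(\lz).$$
Let $u_R:=P[\phi(\cdot/R)U(\cdot,0)]$. The function $U$ is a finite combination
of the functions $e^{ikx_1-kt}$ with $k\ge1$. For each such $k$, the function
$\xi\mapsto e^{-t|ke_1+\xi/R|}-e^{-tk}$ and each of its derivatives is $O(1/R)$
on $\operatorname{supp}\widehat\phi$ as $R\to\infty$, uniformly in $t>0$.
Fourier inversion therefore gives, for every $l$,
$$\sup_{t>0}|u_R(x,t)-\phi(x/R)U(x,t)|\le C_lR^{-1}(1+|x|/R)^{-l},$$
with $C_l$ independent of large $R$. Taking $l>n/p$, we obtain
$$\limsup_{R\to\infty}R^{-n}\int_\rn\Phi(u_R^+)\,dx
\ls\delta\Phi(\lz s^K)+\Phi(\lz/s)+\delta\Phi(\lz)\ls\delta\Phi(\lz).$$
For large $R$, we also have $u_R^*(x)\ge\lz/4$ whenever $|x|<R-1$ and
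$\operatorname{dist}(x_1,2\pi\zz)<\log2$. Hence
$\Phi(\lz)\ls R^{-n}\int_\rn\Phi(u_R^*)\,dx$. Since $\delta$ is arbitrary,
\eqref{rad} fails.

(ii) If $\vz$ is strict, the levels $\mu_j$ of Section \ref{s2} satisfy the
hypotheses of Lemma \ref{l-domar}. If $\vz=\Phi$ satisfies \eqref{rad}, then
\eqref{R} holds by (i). By \eqref{order}, the premise of \eqref{R} holds for
$s=e^{\sigma N(t)}$ with a large constant $\sigma$. So $\Phi$ is strict. This
completes the proof of Theorem \ref{t-rad}.
\end{proof}

\begin{rem}
(i) For $\Phi(t)=t^p$, inequality \eqref{rad} is due to Fefferman and Stein
\cite{fs}.

(ii) For every $\beta>0$, condition \eqref{R} holds for $[\log(1+t)]^\beta$. It
fails for $[\log(1+\log(1+t))]^\beta$, as one sees by taking $s=t\to\infty$. By
contrast, the comparison of $u^*$ with the area integral in \cite{bg} holds for
all of these functions.
\end{rem}

Next we consider other kernels. For $f\in L^\infty(\rn)$ and $\psi\in L^1(\rn)$,
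let $\psi_t:=t^{-n}\psi(\cdot/t)$ and
$M_\psi f(x):=\sup_{|x-y|<t}|f*\psi_t(y)|$.

\begin{thm}\label{t-ker}
{\rm(i)} Suppose that, for some $\gamma>0$, $\psi$ extends holomorphically to
$\{z\in\mathbb C^n:\ |\operatorname{Im}z|<\gamma(1+|\operatorname{Re}z|)\}$ and
is $O((1+|z|)^{-n-1})$ there. Then there are $b$ and $C$, depending only on $n$
and $\psi$, such that
$$M_\psi f(x)\le C(Pf)^*_b(x)\qquad\text{for all }f\in L^\infty(\rn)\text{ and }x\in\rn.$$

{\rm(ii)} If $\vz$ is a strict generalized growth function and
$\psi(x)=e^{-\pi|x|^2}$, then, for $f\in L^\infty(\rn)$,
$$\rho(Pf)\sim\int_\rn\vz\Big(x,\sup_{t>0}|f*\psi_t(x)|\Big)\,dx
\sim\int_\rn\vz(x,M_\psi f(x))\,dx.$$

{\rm(iii)} Let $\vz(x,t)=\Phi(t)$ be a generalized growth function which is not
of positive lower type. If $\psi\in\mathcal S(\rn)$ and
$\int_\rn\Phi(M_\psi f)\,dx\le C\rho(Pf)$ for some $C$ and all $f\in\cf$, then
$\psi$ is real analytic.
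\end{thm}

\begin{proof}
(i) The functions $\psi(y-\cdot)$, $|y|\le1$, satisfy the hypothesis uniformly,
with $\gamma/2$ in place of $\gamma$. By translation and dilation, it suffices
to prove that $|\int f\psi|\le Cu_b^*(0)$, where $u:=Pf$.

Let $\langle y\rangle:=(1+|y|^2)^{1/2}$. Cauchy's estimates give
$|\partial^\az\psi(y)|\le C^{|\az|+1}\az!\langle y\rangle^{-n-1-|\az|}$. So, for
some $\gamma'>0$, the series \eqref{tilde} defines a harmonic function
$\widetilde\psi$ on $\{|s|<3\gamma'\langle y\rangle\}$, with
$$|\widetilde\psi|\le C|s|\langle y\rangle^{-n-1},\qquad
|\nabla\widetilde\psi|\le C\langle y\rangle^{-n-1}.$$
Put $V:=[1-\eta(s/(\gamma'\langle y\rangle))]\widetilde\psi$, with $\eta$ as in
the proof of Theorem \ref{t-cz}. Then $\Delta V$ is supported in
$\{\gamma'\langle y\rangle\le s\le2\gamma'\langle y\rangle\}$ and is
$O(\langle y\rangle^{-n-2})$, hence integrable. Apply Green's formula to $V$
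and $u(y,s+\tau)$, $\tau>0$, on a half-ball of radius $R$. Since $u$ and
$s\nabla u$ are bounded, the terms on the hemisphere are $O(1/R)$. Letting
$R\to\infty$ and then $\tau\to0$, we get
$$\int_\rn f\psi\,dy=-\int_\hs u\,\Delta V\,dy\,ds.$$
This proves (i), with $b:=\max\{1,1/\gamma'\}$.

(ii) The Poisson kernel is an average of Gaussians. So, by (i),
$$(Pf)^+\le\sup_{t>0}|f*\psi_t|\le M_\psi f\ls(Pf)_b^*.$$
By \eqref{aper} and Lemma \ref{l-mod}(ii), $\int\vz(x,(Pf)_b^*)\,dx\ls\rho(Pf)$.
Theorem \ref{t-rad}(ii) completes the chain of inequalities.

(iii) By \eqref{order}, $N$ is unbounded. Since $N$ is continuous, every large
integer $m$ equals $m(\lz)$ for some $\lz$. Choose $A$ with $e^A=2C_0$. By
Lemmas \ref{l-mod}(i) and \ref{l-atom}(i), every $(B(0,1),m,\lz e^{Am})$-atom
$a$ satisfies $\int\Phi(M_\psi a)\,dx\le C'\Phi(\lz)$, with $C'$ independent of
$m$. Fix $t$ with $|B(0,t)|>C'$. Then $|a*\psi_t|\le\lz$ everywhere, since
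otherwise $M_\psi a>\lz$ on a ball of radius $t$. By \eqref{hb},
$$E_m(\psi,B(y,1/t))\le e^{-Am}\qquad\text{for all }y\in\rn\text{ and all large }m.$$
Let $p_m\in\cp_{m-1}$ be the corresponding best approximations. By Lemma
\ref{l-poly}(i), $|p_{m+1}-p_m|\ls t^n2^{-m}$ on the complex polydisc of radius
$1/(2t)$ about $y$. Thus $p_m$ converges there to a holomorphic function which
agrees with $\psi$ near $y$. This completes the proof of Theorem \ref{t-ker}.
\end{proof}

The functions $t^p$, $p\in(0,1]$, satisfy Definition \ref{d-growth} with $q=1$,
$N\equiv1/p$, $C=e$ and $K=1$. None of the constants in Theorems \ref{t-cz},
\ref{t-atom}, \ref{t-rad}(ii) and \ref{t-ker}(ii) depends on the size of $N$.
We therefore have the following consequence for the classical spaces.

\begin{cor}\label{c-p}
There is $C$, depending only on $n$, such that the following hold for all
$p\in(0,1]$.

{\rm(i)} Every harmonic function $u$ on $\hs$ satisfies
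$\|u^*\|_p^p\le C\|u^+\|_p^p$.

{\rm(ii)} If $u$ is harmonic and $u^*\in L^p(\rn)$, then $u=\sum_lPa_l$, where
$a_l$ is a $(B_l,\lceil(n+1)/p\rceil,\lz_l)$-atom and
$\sum_l\lz_l^p|B_l|\le C\|u^*\|_p^p$.

{\rm(iii)} Every $f\in L^\infty(\rn)$ satisfies
$$C^{-1}\|(Pf)^*\|_p^p\le\Big\|\sup_{t>0}|e^{t\Delta}f|\Big\|_p^p\le C\|(Pf)^*\|_p^p.$$
\end{cor}

\end{document}
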